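\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\title{When unforced observations determine forced responses:\\ a sharp limit on model size for multiscale systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A model fitted to unforced observations of a few variables can reproduce their statistics and their mean response to forcing, yet miss their variance response. Recent examples show that the missing information may be absent from the data. We determine when it is present. We consider dissipative systems of $N$ variables with energy-conserving quadratic interactions and nondegenerate additive noise, and models of the same form that reproduce the stationary law of the resolved trajectory. Under two algebraic conditions on the system, such a model needs at least $N$ variables. If it has fewer than $2N$, it predicts the entire distribution of the resolved variables exactly, under forcing of any pattern and amplitude. This threshold is sharp: with $2N$ variables there is always a model that fits the unforced data perfectly and responds incorrectly. The conditions hold for almost every system with $N\ge3$, even if only one variable is observed. We also verify them for a modified two-scale Lorenz--96 system with any number of fast variables and arbitrarily weak noise. Energy conservation and a bound on model size can therefore replace knowledge of the unresolved couplings.
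\end{abstract}

\tablecontents

\section{Introduction}

Turbulent systems such as Earth's climate are observed through a small fraction of their variables, and they can rarely be perturbed on purpose. Their response to forcing must often be inferred from unforced, partial records. The fluctuation--dissipation theorem solves this problem when the whole state is observed, also for the variance and higher moments \cite{MGY,Giorgini}. With hidden variables, applying it to the observed ones can give the wrong answer \cite{Baldovin}. Falasca \cite{Falasca1} studied the problem numerically in a modified two-scale Lorenz--96 system. A linear model with memory, fitted to the 20 slow variables, reproduced their stationary statistics and their ensemble-mean response. Like every linear model with additive noise \cite{MGY}, it gave no variance response.

It is natural to ask whether a better fit to the same data would recover the full response. The sharpest results that we know of are negative. Lucente et al.\ \cite{Lucente} showed that linear systems can share their observed statistics and respond differently. In a revision of \cite{Falasca1}, Falasca \cite{Falasca2} constructed two quadratic systems with the same observed law, the same linear mean response and opposite variance responses. He concluded that, in this case, prediction requires physical knowledge of the unresolved couplings. On the positive side, Browning et al.\ \cite{Browning} obtained identifiable parameter combinations for linear equations and for some two-dimensional nonlinear ones. Classical uniqueness theorems for nonlinear realizations \cite{Sussmann} take the responses to inputs as given and concern minimal models. Here we prove a positive result for nonlinear systems with arbitrarily many hidden variables, and for models that need not be minimal.

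\paragraph{A sharp limit on model size.}
We ask of the model that its quadratic terms conserve energy. This constraint is already used to stabilize data-driven models \cite{MajdaHarlim,FalascaZanna}. For almost every system of $N$ variables, we show that a model which reproduces the unforced resolved statistics also reproduces all forced responses, provided it has fewer than $2N$ variables. At $2N$ variables the conclusion always fails (Theorem~\ref{thm:main}).

\paragraph{Application to the modified Lorenz--96 system.}
A statement about almost every system says nothing about a sparse and symmetric one. We therefore check the hypotheses directly for the system of \cite{Falasca1}, with noise of any positive amplitude added (Proposition~\ref{prop:conditions}). In its largest configuration $N=10{,}020$. The unforced statistics of the 20 slow variables then fix their mean, variance and all higher responses among models with at most $20{,}039$ variables. They fix neither the mean nor the variance response among models with $20{,}040$. All results in this paper are analytical.

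\section{Turbulent systems: formulation, toy model, and two conditions}

\subsection{Abstract formulation}

We use the standard form of a turbulent dynamical system \cite{MajdaBook},
\begin{equation}
\dd u=\bigl[b(u)+(G(t),0)\bigr]\dd t+Q^{1/2}\dd W,
\qquad b(u)=F+Au+B(u,u).
\label{eq:system}
\end{equation}
The state is $u=(x,y)\in\R^N$. Its first $K$ coordinates $x$ are resolved, and the external forcing $G(t)\in\R^K$ acts on their equations only. The map $B$ is bilinear and symmetric. We call Eq.~\eqref{eq:system} \emph{admissible} if
\begin{equation}
u\cdot B(u,u)=0,\qquad u\cdot Au<0\quad(u\neq0),\qquad Q\text{ is positive definite}.
\label{eq:admissible}
\end{equation}
The conserved energy is thus the sum of a resolved and an unresolved part, as in a projection onto orthogonal modes.

For $G=0$ let $L=b\cdot\nabla+\frac12\sum Q_{ij}\partial_i\partial_j$ be the generator, $P_t$ its semigroup and $\mu$ the unique stationary measure. We write $\mu(f)=\int f\,\dd\mu$ and $\partial_v=v\cdot\nabla$. All experiments start from $\mu$ at $t=0$. The responses of the mean and variance of $x_m$ to a small impulse on $x_l$ are
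\[
R^{\rm mean}_{m,l}(\tau)=\mu(\partial_lP_\tau x_m),
\qquad
R^{\rm var}_{m,l}(\tau)=\mu\bigl(\partial_lP_\tau(x_m-\mu(x_m))^2\bigr).
\]

Appendix~\ref{app:estimates} establishes three analytic facts. First, the state has Gaussian upper tails, so the law of a trajectory is determined by its multi-time moments. Second, the stationary density satisfies
\begin{equation}
\rho(u)\ge e^{-C(1+|u|^3)}.
\label{eq:lower}
\end{equation}
Third, expressions built from $\mu$, $P_t$ and polynomial differential operators can be differentiated in the lags any number of times, including at zero lag.

\subsection{The modified Lorenz--96 model}

We number the fast variables of the system of \cite{Falasca1}, a variant of \cite{Lorenz96}, along one ring $y_1,\dots,y_{KJ}$. Let $I_k=\{(k-1)J+1,\dots,kJ\}$ be the block attached to $x_k$, and set
\[
Y_k=\sum_{j\in I_k}y_j,\qquad g_j=y_{j+1}(y_{j-1}-y_{j+2}).
\]
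With periodic indices and independent noises, the equations are
\begin{equation}
\begin{aligned}
\dd x_k&=\bigl[x_{k-1}(x_{k+1}-x_{k-2})-x_k+F-J^{-1}(1+x_k)Y_k\bigr]\dd t+\sigma_x\,\dd W^x_k,\\
\dd y_j&=\epsilon^{-1}\bigl[g_j-y_j+x_k+x_k^2\bigr]\dd t+\sigma_y\,\dd W^y_j,\qquad j\in I_k.
\end{aligned}
\label{eq:l96}
\end{equation}
The experiments of \cite{Falasca1} use $K=20$, $J\le500$ and no noise. We allow any $\sigma_x,\sigma_y>0$. The quadratic terms conserve $|x|^2+(\epsilon/J)|y|^2$. The linear couplings conserve it too, and the remaining linear terms damp it. The system is therefore admissible once $y$ is multiplied by $\sqrt{\epsilon/J}$.

\subsection{Two conditions on the interactions}

A \emph{word} is a noncommutative polynomial in the symbols $L,x_1,\dots,x_K$. In any given system its \emph{value} is a differential operator, with $x_k$ acting by multiplication. Commutators of the generator with the observations were introduced in nonlinear filtering by Brockett and Mitter, under the name of estimation algebras; see \cite{HazewinkelMarcus}. We single out words whose values have the same form in every quadratic system, whatever its dimension.

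Let $\mathcal V$ and $\mathcal T$ be the smallest linear spaces of words such that $1,x_1,\dots,x_K\in\mathcal V$ and
\begin{equation}
\begin{aligned}
\ell,\tilde\ell\in\mathcal V&\ \Longrightarrow\ [L,\ell]\in\mathcal T\ \text{ and }\ \ell\tilde\ell\in\mathcal T,\\
T,\tilde T\in\mathcal T&\ \Longrightarrow\ [T,\tilde T]\in\mathcal V\ \text{ and }\ [T,[T,L]]\in\mathcal T.
\end{aligned}
\label{eq:rules}
\end{equation}
In every system~\eqref{eq:system}, the value of a word in $\mathcal V$ is multiplication by an affine function. The value of a word in $\mathcal T$ has the form $\partial_v+\theta$, with $v$ constant and $\theta$ a polynomial of degree at most two. Both claims follow by induction from
\begin{gather}
[L,\ell]=\partial_{Q\nabla\ell}+b\cdot\nabla\ell,
\qquad
[\partial_v+\theta,\ \partial_{\tilde v}+\tilde\theta]=\partial_v\tilde\theta-\partial_{\tilde v}\theta,
\label{eq:single}\\
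[T,[T,L]]=\partial_{\,2B(v,v)-Q\Theta v}-b\cdot\Theta v-2(\partial_vb)\cdot\nabla\theta+\nabla\theta\cdot Q\nabla\theta.
\label{eq:double}
\end{gather}
Here $T=\partial_v+\theta$, and $\Theta$ is the constant Hessian of $\theta$. To obtain Eq.~\eqref{eq:double}, commute $T$ with $[T,L]=(\partial_vb-Q\nabla\theta)\cdot\nabla-(L\theta)$.

Our two conditions are the following.
\begin{itemize}
\item[(H1)] Every coordinate $u_i$ is the value of a word $U_i\in\mathcal V$.
\item[(H2)] If $M$ is symmetric and $u\cdot MB(u,u)\equiv0$, then $M$ is a multiple of the identity.
\end{itemize}
The first is a bracket condition linking every hidden variable to the resolved ones. The second says that energy is the only quadratic invariant of $B$. Both can be decided by finite-dimensional linear algebra. Neither depends on $F$ or $A$: by Eqs.~\eqref{eq:single} and \eqref{eq:double}, these affect only the constant terms of values of $\mathcal V$ and the affine parts of the functions $\theta$.

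\begin{proposition}\label{prop:conditions}
(i) Let $N\ge3$ and $K\ge1$. The pairs $(B,Q)$, with $B$ energy conserving, for which (H1) or (H2) fails lie in a proper algebraic subset. In particular they have Lebesgue measure zero.

(ii) The system~\eqref{eq:l96} satisfies (H1) and (H2) for all $K\ge9$, $J\ge1$, $F\in\R$ and $\epsilon,\sigma_x,\sigma_y>0$.
\end{proposition}

The proofs are in Appendices~\ref{app:generic} and \ref{app:l96}.

\section{Models that reproduce the resolved statistics}

\subsection{Main result}

A \emph{model} is another admissible equation with $K$ resolved variables. We mark its quantities with primes, so that its state is $u'\in\R^{N'}$. It \emph{matches} the system if the two unforced stationary processes $x$ and $x'$ have the same law. No relation between their hidden variables is assumed, and the model need not satisfy (H1) or (H2).

\begin{theorem}\label{thm:main}
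Let an admissible system of $N$ variables satisfy (H1) and (H2).
\begin{itemize}
\item[(a)] Every matching model has $N'\ge N$.
\item[(b)] If a matching model has $N'<2N$, then its resolved trajectory has the same law as that of the system under every bounded measurable forcing $G$, and after every impulse of any size on the resolved variables.
\item[(c)] For every $N'\ge2N$ and every $\kappa>0$ there is a matching model of $N'$ variables whose mean response operator is $R^{\rm mean}(\tau)-\kappa\tau I+O(\tau^2)$.
\end{itemize}
\end{theorem}

\subsection{Stationary statistics}\label{sec:stationary}

Fix a matching model of any size. We denote the values of a word in the system and in the model by $a$ and $a'$.

\begin{lemma}\label{lem:words}
For all words $a_0,\dots,a_n$ and all lags $t_i\ge0$,
\begin{equation}
\mu(a_0P_{t_1}a_1\cdots P_{t_n}a_n1)=\mu'(a_0'P'_{t_1}a_1'\cdots P'_{t_n}a_n'1).
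\label{eq:words}
\end{equation}
\end{lemma}

\begin{proof}
If the $a_i$ are monomials in $x$, the two sides are the same multi-time moment of the resolved process. Differentiating $j$ times in one lag and setting that lag to zero replaces the corresponding $P_t$ by $L^j$. Every instance of Eq.~\eqref{eq:words} is a linear combination of identities obtained in this way.
\end{proof}

\paragraph{The model contains a statistical copy of the system.}
Take the words $U_i$ of (H1), with $U_i=x_i$ for $i\le K$. They lie in $\mathcal V$, so their values in the model form an affine map
\[
\varphi(u')=\Pi u'+\varphi(0)\in\R^N
\]
whose first $K$ components are $x'$. Apply Lemma~\ref{lem:words} to monomials in the $U_i$. It shows that the stationary processes $\varphi(u'_t)$ and $u_t$ have the same multi-time moments, and hence the same law. The covariance matrix of $u$ is nonsingular, so $\Pi$ has rank $N$. This proves part (a). The word $[[L,U_i],U_j]$ has a constant value in both equations, and the lemma gives
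\begin{equation}
\Pi Q'\Pi^\top=Q.
\label{eq:noise}
\end{equation}

\paragraph{The quadratic terms are copied exactly.}
Equality in law does not imply that $\varphi(u')$ obeys a closed equation. Its drift may contain an excess
\[
\eta(u')=\Pi b'(u')-b(\varphi(u')),
\]
and Section~\ref{sec:large} gives an example with $\eta\ne0$. The next lemma limits this freedom.

\begin{lemma}\label{lem:affine}
The map $\eta$ is affine. Consequently $\Pi B'(\xi,\xi)=B(\Pi\xi,\Pi\xi)$ for all $\xi\in\R^{N'}$.
\end{lemma}

\begin{proof}
Fix $p\in\R^N$ and set $f=p\cdot\eta$ and $\xi=Q'\Pi^\top p$. Since $\varphi(u'_t)$ has the law of $u_t$, the variable
\[
\beta_h=p\cdot\Bigl[\varphi(u'_h)-\varphi(u'_0)-\int_0^hb(\varphi(u'_t))\,\dd t\Bigr]
=\int_0^hf(u'_t)\,\dd t+p\cdot\Pi (Q')^{1/2}W'_h
\]
is a centered Gaussian with variance $h\,p\cdot Qp$. By Eq.~\eqref{eq:noise}, the last term has that same variance. For $s\in\R$ the Cameron--Martin formula therefore gives
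\[
1=\E\exp\Bigl(\frac sh\beta_h-\frac{s^2}{2h}\,p\cdot Qp\Bigr)
=\E\exp\Bigl(\frac sh\int_0^hf(\hat u_t)\,\dd t\Bigr),
\]
where $\hat u$ solves the model equation with the additional drift $(s/h)\xi$ and $\hat u_0\sim\mu'$. As $h\to0$, almost surely $\hat u_{hr}\to\hat u_0+rs\xi$ uniformly in $r\in[0,1]$. The polynomial $f$ has degree at most two, so Fatou's lemma yields
\begin{equation}
\mu'\Bigl(\exp\bigl[sf+\tfrac12s^2\partial_\xi f+\tfrac16s^3\partial_\xi^2f\bigr]\Bigr)\le1
\qquad\text{for all }s\in\R.
\label{eq:fatou}
\end{equation}
By Jensen's inequality the mean of the exponent is nonpositive for all $s$. Hence the constant $\partial_\xi^2f$ vanishes. If the affine function $\partial_\xi f$ were not constant, it would exceed $1$ on some ball, and the contribution of that ball to Eq.~\eqref{eq:fatou} would diverge as $s\to\infty$. It follows that $\mu'(e^{sf})\le e^{Cs^2}$, and so $\mu'(|f|>r)\le2e^{-cr^2}$ for some $c>0$.

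Suppose that $f$ has a nonzero quadratic part. For every large $R$ there is then a unit ball at distance $R$ from the origin on which $|f|>c_1R^2$. Its measure is at most $2e^{-c_2R^4}$. By Eq.~\eqref{eq:lower} its measure is at least $e^{-CR^3}$, a contradiction.
\end{proof}

\subsection{Perturbed statistics}

\subsubsection{Models with fewer than $2N$ variables}

Forcing adds $\sum_lG_l\partial_l$ to the generator. To prove part (b), we find a word whose value is $\partial_l$ in both the system and the model.

Call a subspace $S\subset\R^{N'}$ a \emph{cover} if $\Pi S=\R^N$ and $B'(S,S)\subset S$. Call a symmetric bilinear form $\Gamma$ on a cover \emph{conserved} if $\Gamma(\xi,B'(\xi,\xi))=0$ for all $\xi\in S$.

\begin{lemma}\label{lem:cover}
Let $\Gamma$ be a conserved positive semidefinite form on a cover $S$. Then there is $\lambda\ge0$ such that
\[
\min\{\Gamma(\xi,\xi):\xi\in S,\ \Pi\xi=u\}=\lambda|u|^2\qquad\text{for all }u\in\R^N.
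\]
If $\operatorname{rank}\Gamma<N$, then $\ker\Gamma$ is also a cover.
\end{lemma}

\begin{proof}
The minimum is a quadratic form $u\cdot Mu$. A minimizer $\xi$ is $\Gamma$-orthogonal to $S\cap\ker\Pi$, so $\Gamma(\xi,\zeta)=u\cdot M\Pi\zeta$ for all $\zeta\in S$. Taking $\zeta=B'(\xi,\xi)$ and using Lemma~\ref{lem:affine} gives $u\cdot MB(u,u)=0$. By (H2), $M=\lambda I$.

If $\lambda>0$, then $\Gamma$ has rank at least $N$. So $\operatorname{rank}\Gamma<N$ forces $\lambda=0$. All minimizers then lie in $\ker\Gamma$, and $\Pi(\ker\Gamma)=\R^N$. Finally, differentiating the conservation identity gives
\[
\Gamma(\zeta,B'(\xi,\xi))+2\Gamma(\xi,B'(\xi,\zeta))=0\qquad(\xi,\zeta\in S).
\]
Thus $\xi\in\ker\Gamma$ implies $B'(\xi,\xi)\in\ker\Gamma$.
\end{proof}

\paragraph{Step 1: the energy outside the copy.}
Apply Lemma~\ref{lem:cover} to the Euclidean form on $\R^{N'}$, which the model conserves. It gives $(\Pi\Pi^\top)^{-1}=\lambda I$. The first row of $\Pi$ is a unit vector, so $\Pi\Pi^\top=I$. Therefore
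\[
\Delta(\xi,\xi)=|\xi|^2-|\Pi\xi|^2
\]
is positive semidefinite, has rank $N'-N$, and has kernel $\operatorname{range}\Pi^\top$. It is conserved, by Lemma~\ref{lem:affine} and energy conservation in both equations.

\paragraph{Step 2: a second conserved form.}
Let $S$ be the space of $\xi\in\R^{N'}$ for which some word $T_\xi$ has the values
\[
\partial_{\Pi\xi}\ \text{ in the system},\qquad \partial_\xi+\theta_\xi\ \text{ in the model},
\]
with $\theta_\xi$ affine. The function $\theta_\xi$ is unique, and hence linear in $\xi$. Indeed, the difference $\theta$ of two candidates comes from a word that vanishes in the system, so $\mu'(\theta^2)=0$ by Lemma~\ref{lem:words}.

The word $[L,p\cdot U]-p\cdot b(U)$ has the values $\partial_{Qp}$ and $\partial_{Q'\Pi^\top p}+p\cdot\eta$. By Eq.~\eqref{eq:noise} and Lemma~\ref{lem:affine}, $Q'\Pi^\top p\in S$. Since $Q$ is invertible, $\Pi S=\R^N$.

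Now let $\xi\in S$ and $\chi=B'(\xi,\xi)$. Evaluate $\frac12[T_\xi,[T_\xi,L]]$ in both equations with Eq.~\eqref{eq:double}. Because $\Pi\chi=B(\Pi\xi,\Pi\xi)$, this word shows that $\chi\in S$, with
\[
\theta_\chi=-(\partial_\xi b')\cdot\nabla\theta_\xi+\text{constant}.
\]
Thus $S$ is a cover. As $\partial_\xi^2b'=2\chi$, we also have
\begin{equation}
\partial_\xi\theta_\chi=-2\,\partial_\chi\theta_\xi.
\label{eq:chi}
\end{equation}

Define the positive semidefinite form $\Gamma(\xi,\zeta)=\mu'(\theta_\xi\theta_\zeta)$ on $S$. In the system, the words $T_\xi$, $U_iT_\xi$ and $T_\xi T_\zeta$ annihilate the function $1$. Lemma~\ref{lem:words} then gives
\[
\mu'(\theta_\xi)=0,\qquad\mu'(\varphi_i\theta_\xi)=0,\qquad\Gamma(\xi,\zeta)=-\partial_\xi\theta_\zeta.
\]
The affine functions form a subspace of $L^2(\mu')$ of dimension $N'+1$. By the first two identities, every $\theta_\xi$ is orthogonal to the $N+1$ independent functions $1,\varphi_1,\dots,\varphi_N$. Hence $\operatorname{rank}\Gamma\le N'-N$. The third identity turns Eq.~\eqref{eq:chi} into $\Gamma(\xi,\chi)=-2\Gamma(\chi,\xi)$. Since $\Gamma$ is symmetric, it is conserved.

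\paragraph{Step 3: the forcing direction.}
Suppose that $N'<2N$. Then both $\Gamma$ and $\Delta$ have rank less than $N$. By Lemma~\ref{lem:cover}, $S_0=\ker\Gamma$ is a cover. Applying the lemma again, to $\Delta$ restricted to $S_0$, shows that $S_0\cap\operatorname{range}\Pi^\top$ is a cover. A cover has dimension at least $N$, so $\operatorname{range}\Pi^\top\subset S_0$.

For $l\le K$, the vector $\xi=\Pi^\top e_l$ is the $l$th coordinate vector of the model. It satisfies $\Pi\xi=e_l$, and $\theta_\xi=0$ because $\xi\in S_0$. The word $T_\xi$ thus has the value $\partial_l$ in both equations.

\paragraph{Step 4: forcing of any amplitude.}
Fix $G$, times $t_1\le\dots\le t_n$ and polynomials $f_i$. Let $\Phi(\alpha)=\E\prod_if_i(x_{t_i})$ under the forcing $\alpha G$, and let $P^\alpha_{s,t}$ be the forced transition operator. It\^o's formula gives
\[
P^\alpha_{s,t}=P_{t-s}+\alpha\int_s^tP^\alpha_{s,r}\Bigl(\sum_{l\le K}G_l(r)\partial_l\Bigr)P_{t-r}\,\dd r.
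\]
Iterate this identity, bounding the remainders with Appendix~\ref{app:estimates}. Each Taylor coefficient of $\Phi$ at $\alpha=0$ becomes a finite sum of time integrals of expressions of the form~\eqref{eq:words}, built from the $f_i$ and the $\partial_l$. By Step 3 and Lemma~\ref{lem:words}, the system and the model have the same coefficients.

By Girsanov's theorem, $\Phi(\alpha)$ is the unforced expectation of $e^{\alpha Z-\alpha^2\E Z^2/2}\prod_if_i(x_{t_i})$, where $Z=\int_0^{t_n}Q^{-1/2}(G,0)\cdot\dd W$ is Gaussian. So $\Phi$ is entire, and the same holds in the model. The two functions therefore agree at $\alpha=1$. All forced multi-time moments coincide, and hence so do the laws. An impulse $d\in\R^K$ is the pathwise limit of the forcings $h^{-1}d\,\mathbf 1_{[0,h]}$ as $h\to0$. This proves part (b). \qed

\subsubsection{Models with $2N$ variables or more}\label{sec:large}

We attach to the system a vector $z\in\R^N$ that is rotated by $u$. Its effect on $u$ is hidden by a correlation between the noises. This cancellation is the all-pass mechanism of linear realization theory \cite{LindquistPicci}, and we verify it by the intertwining argument of Rogers and Pitman \cite{RogersPitman}. The rotation will make it compatible with energy conservation.

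Let $D(u)$ be the Jacobian of $u\mapsto B(u,u)$, and set $\Omega(u)=\frac13(D(u)-D(u)^\top)$. Homogeneity gives $D(u)u=2B(u,u)$. The gradient of $u\cdot B(u,u)=0$ gives $D(u)^\top u=-B(u,u)$. Hence $\Omega(u)$ is antisymmetric, linear in $u$, and satisfies $\Omega(u)u=B(u,u)$. Consider the generator
\begin{equation}
L'=L+\sum_{i,j}H_{ij}(c\,\partial_{z_j}-z_j)\partial_{u_i}
+\gamma\sum_j(c\,\partial_{z_j}-z_j)\partial_{z_j}+\Omega(u)z\cdot\nabla_z,
\label{eq:impostor}
\end{equation}
with $H=I$ for now. Its drift is $(b(u)-z,\ \Omega(u)z-\gamma z)$. Its noise covariance $\left(\begin{smallmatrix}Q&cI\\cI&2\gamma cI\end{smallmatrix}\right)$ is positive definite if $0<c<2\gamma\lambda_{\min}(Q)$.

\paragraph{The model is admissible.}
Write $\gamma=\kappa+\nu$ with $\nu>0$. As the state of the model we take $(u,w)$, where
\[
w=(z-\kappa u)/\sqrt{\kappa\nu}.
\]
In these variables the quadratic drift is $(B(u,u),\Omega(u)w)$, which conserves $|u|^2+|w|^2$. The linear drift is
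\[
\Bigl((A-\kappa)u-\sqrt{\kappa\nu}\,w,\ \ -\nu w-\sqrt{\kappa/\nu}\,(\nu+A)u\Bigr).
\]
With $\hat w=\sqrt\nu\,w$, its inner product with $(u,w)$ equals
\[
u\cdot Au-|\sqrt\kappa\,u+\hat w|^2-\frac{\sqrt\kappa}{\nu}\,\hat w\cdot Au.
\]
This is negative definite when $\nu$ is large.

\paragraph{The model matches the system.}
Let $\Lambda$ denote averaging over $z\sim\mathcal N(0,cI)$ at fixed $u$. Gaussian integration by parts gives $\Lambda(c\,\partial_{z_j}-z_j)=0$. Rotation invariance removes the last term of Eq.~\eqref{eq:impostor}. Thus $\Lambda L'=L\Lambda$, and differentiating $P_s\Lambda P'_{t-s}$ in $s$ gives $\Lambda P'_t=P_t\Lambda$. It follows that $\mu'=\mu\Lambda$. Since $\Lambda$ commutes with multiplication by functions of $u$, all multi-time moments of $u$ are those of the system.

\paragraph{The mean response is wrong.}
An impulse on $x_l$ leaves $w$ fixed, so it acts as $\partial_{u_l}+\kappa\partial_{z_l}$. By the intertwining relation, the first term gives the true response. The error for an observable $f(x)$ is therefore
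\begin{equation}
\kappa\,\mu'(\partial_{z_l}P'_\tau f).
\label{eq:error}
\end{equation}
For $f=x_m$ we have $L'f=b_m(u)-z_m$, so the error is $-\kappa\tau\delta_{ml}+O(\tau^2)$. For $N'>2N$, append independent Ornstein--Uhlenbeck variables. This proves part (c), which used neither (H1) nor (H2). \qed

\paragraph{Can the variance response be wrong as well?}
Let $\mathsf C$ be the stationary covariance matrix of $u$, and suppose that $p=\Omega(\mathsf Ce_m)e_l\ne0$ for some $m,l\le K$. This holds for Eq.~\eqref{eq:l96} with $l=m$, because for $j\in I_m$ the $y_j$ component of $\Omega(u)e_m$ is a positive multiple of $x_m$. Take $H=I+\delta\,e_mp^\top$. For small $\delta$ the model remains admissible and matching. Also $He_l=e_l$, since $p\perp e_l$, so the mean response remains wrong. For $f=(x_m-\mu(x_m))^2$ we have $\mu(\nabla f)=0$, and the second derivative of the error~\eqref{eq:error} at $\tau=0$ is
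\[
\kappa\,\mu'(\partial_{z_l}L'L'f)=-\kappa\,\mu\bigl(\partial_lLf+H\Omega(u)e_l\cdot\nabla f\bigr).
\]
This is affine in $\delta$ with slope $-2\kappa|p|^2\neq0$. The variance response is thus wrong for all small $\delta$, with at most one exception.

\section{Implications for model construction and evaluation}

\subsection{Validating models that match only approximately}

No fitted model matches exactly. Part (b) is nevertheless stable under small mismatches.

\begin{corollary}\label{cor:finite}
Assume (H1) and (H2). Let $\mathcal K$ be a compact set of admissible coefficients $(F',A',B',Q')$ with $N'<2N$. Fix a bounded forcing, a forced multi-time moment of $x$ and a tolerance $\varepsilon>0$. There are finitely many unforced multi-time moments of $x$ and a $\delta>0$ such that every model in $\mathcal K$ that reproduces them within $\delta$ predicts the forced moment within $\varepsilon$.
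\end{corollary}

\begin{proof}
All these moments are continuous in the coefficients (Appendix~\ref{app:estimates}). The models with error at least $\varepsilon$ therefore form a compact set. By Theorem~\ref{thm:main}(b), each of them misses some unforced moment, and the discrepancy stays bounded away from zero in a neighborhood. Finitely many such neighborhoods cover the set.
\end{proof}

By part (c), the corollary fails for $N'\ge2N$, however many diagnostics are used.

\subsection{Some implications for data-driven modeling}

\paragraph{Recovering the hidden dynamics is not enough.}
Suppose $N>K$, and rewrite the system with $u_N+\delta x_1$ in place of $u_N$, where $\delta\neq0$. The new equation is quadratic, has the same dimension and generates the same resolved trajectories. An impulse on $x_1$, however, now acts as $\partial_1-\delta\partial_N$ in the original variables. If the responses of all multi-time moments agreed, differentiation in the lags would give $\mu(\partial_Na1)=0$ for every word $a$. The word $U_N$ gives $1$. A model can thus be conjugate to the true system and still respond incorrectly. Energy conservation excludes this, because it determines what is held fixed when a resolved variable is perturbed.

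\paragraph{The known counterexample is exceptional.}
The two systems of \cite[Eq.~(11)]{Falasca2} are admissible in the coordinates $(x,y-x,z)$. Their observed law is that of a single Ornstein--Uhlenbeck variable, so by part (a) they violate (H1). They therefore lie in the null set of Proposition~\ref{prop:conditions}(i). Outside that set, no knowledge of individual couplings is needed. The structure~\eqref{eq:system}--\eqref{eq:admissible} and a bound on model size suffice.

\paragraph{A larger model can be less adequate.}
The model of Section~\ref{sec:large} conserves energy, is dissipative and passes every test based on unforced resolved data. Its responses are wrong. This gives a precise reason for parsimony, and one that does not require knowing $N$. By part (a), $N$ is the smallest size of a matching model. Any matching model of less than twice the smallest size has the correct responses.

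\paragraph{What remains open?}
Our proofs use nondegenerate additive noise in both the system and the model. They do not cover the deterministic limit simulated in \cite{Falasca1}, models with noise in only some variables, or nonquadratic emulators. Corollary~\ref{cor:finite} gives no rate. For large $J$ the words $U_i$ are long, and the corresponding statistics may be far beyond the reach of a realistic record. When only the mean response is wanted, a small linear model can remain the sensible choice.

\section{Conclusions}

We asked when agreement with unforced, partial observations guarantees agreement under forcing. For almost every admissible system, and for the modified Lorenz--96 system with any positive noise, the answer depends on the size of the model. Below the size of the system, no admissible model matches the data exactly. From that size up to, but excluding, twice that size, every matching model predicts the full forced distribution. From twice that size on, matching models can fail already for the linear mean response.

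The variance response that linear models miss is therefore encoded, in principle, in the unforced slow variables of Eq.~\eqref{eq:l96}. It is fixed by a physical constraint together with a limit on model complexity, and the guarantee of correct responses is lost if either is dropped.

\appendix

\section{Analytic estimates}\label{app:estimates}

\paragraph{Upper tails.}
Let $V_\delta=e^{\delta|u|^2}$ and let $G$ be bounded. By Eq.~\eqref{eq:admissible}, the forced generator maps $V_\delta$ to
\[
V_\delta\bigl[2\delta\,u\cdot(F+(G,0)+Au)+\delta\operatorname{tr}Q+2\delta^2u\cdot Qu\bigr]\le-V_\delta+C_\delta
\]
for all small $\delta>0$. Hence solutions are global, $\E V_\delta(u_t)\le V_\delta(u_0)+C_\delta$, and there is a stationary measure with $\mu(V_\delta)\le C_\delta$. Since $Q$ is positive definite, $\mu$ is unique and has a smooth positive density $\rho$.

These bounds are uniform on compact sets of admissible coefficients, and solutions depend continuously on the coefficients and the initial state. So along a convergent sequence of coefficients the stationary measures are tight, and each limit point is the unique stationary measure of the limiting equation. Uniform integrability then gives continuity of all forced and unforced moments.

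\paragraph{Lower tails.}
Bounds of the type~\eqref{eq:lower} are known \cite{BRS}, and we recall the argument. The density solves $\nabla\cdot(\frac12Q\nabla\rho-b\rho)=0$, with $|b|\le CR^2$ on $|u|\le2R$ for $R\ge1$. After rescaling a ball of radius of order $R^{-2}$ to unit size, the coefficients are bounded uniformly in $R$. Harnack's inequality \cite[Theorem~8.20]{GT} then gives $\sup\rho\le C\inf\rho$ on each such ball, with $C$ independent of $R$. A chain of $O(R^3)$ balls joins the origin to any point with $|u|\le R$.

\paragraph{Differentiability.}
Let $\mathcal S$ be the space of smooth functions for which all the seminorms $\sup|\partial^\alpha f|/V_\delta$, $\delta>0$, are finite. Polynomial differential operators and $\mu$ are continuous on $\mathcal S$. By Gronwall's inequality, for $t\le t_*$ every derivative of $u_t$ with respect to $u_0$ is bounded by $C\exp(C\int_0^{t_*}|u_s|\,\dd s)$. Jensen's inequality gives, for all $r,\delta>0$,
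\[
\E\exp\Bigl(r\int_0^{t_*}|u_s|\,\dd s\Bigr)\le\sup_{s\le t_*}\E e^{rt_*|u_s|}\le C_{r,\delta,t_*}V_\delta(u_0).
\]
By the chain rule and the Cauchy--Schwarz inequality, the transition operators are therefore continuous on $\mathcal S$, uniformly for bounded times and bounded forcings. Dynkin's formula $P_tf-f=\int_0^tP_sLf\,\dd s$ then shows that $t\mapsto P_tf$ is smooth in $\mathcal S$ on $[0,\infty)$, with derivative $P_tLf=LP_tf$.

\section{The two conditions for generic systems}\label{app:generic}

We prove Proposition~\ref{prop:conditions}(i). One example for each condition is enough. Indeed, if words $U_1,\dots,U_N$ verify (H1) in one system, then the determinant of their linear parts is a nonzero polynomial in $(B,Q)$, and (H1) holds wherever it does not vanish. Likewise, (H2) says that the linear map $M\mapsto u\cdot MB(u,u)$, whose kernel always contains $I$, has a nonzero minor of order $N(N+1)/2-1$.

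\paragraph{An example for (H1).}
Take $Q=I$, omit $F$ and $A$, and set $u_{N+1}=0$. The components
\[
B_1=-u_1u_2,\qquad B_2=u_1^2+u_1u_3,\qquad B_j=u_{j-1}(u_{j+1}-u_{j-2})\quad(3\le j\le N)
\]
conserve energy. We identify words with their values and start from $u_1$ alone. Whenever $u_j\in\mathcal V$, we have $D_j=[L,u_j]=\partial_j+B_j\in\mathcal T$. Equations~\eqref{eq:single} and \eqref{eq:double} give
\[
T=[D_1,[D_1,L]]=3\partial_2+6u_1^2+3u_1u_3-u_2^2,\qquad[D_1,T]=15u_1+3u_3.
\]
So $u_3\in\mathcal V$, and then $u_2=-[D_1,D_3]\in\mathcal V$. For $2\le j\le N-2$ we have $[D_j,D_{j+1}]=u_{j+2}-2u_{j-1}$, which gives the remaining coordinates.

\paragraph{An example for (H2).}
Take $B(u,u)=|u|^2e_1-u_1u$. An invariant satisfies $|u|^2(Me_1\cdot u)=u_1\,(u\cdot Mu)$. Setting $u_1=0$ shows that $Me_1=\lambda e_1$. Dividing by $u_1$ then gives $M=\lambda I$.

\section{The two conditions for the modified Lorenz--96 system}\label{app:l96}

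We prove Proposition~\ref{prop:conditions}(ii). We work in the variables of Eq.~\eqref{eq:l96}, since rescaling $y$ affects neither (H1) nor the number of independent quadratic invariants. We keep only the quadratic drift and again identify words with their values.

\subsection{Reaching every fast variable}

All quadratic polynomials in $x$ belong to $\mathcal T$ and can be subtracted freely. Set
\[
\alpha=\frac1{\sigma_x^2J},\qquad q=\epsilon\sigma_y^2,\qquad c=\frac2\alpha+q,\qquad
\partial_{[k]}=\sum_{j\in I_k}\partial_{y_j},\qquad g_{[k]}=\sum_{j\in I_k}g_j.
\]
From $[L,x_k]$ we obtain $T_k=\partial_{x_k}-\alpha x_kY_k\in\mathcal T$. Equation~\eqref{eq:double} gives
\[
[T_k,[T_k,L]]=\Bigl(\frac2\epsilon+\alpha\sigma_y^2\Bigr)\partial_{[k]}+\frac\alpha\epsilon\,g_{[k]}-\frac\alpha J\,Y_k^2+\text{const}\cdot x_k^2.
\]
Hence
\[
S_k=c\,\partial_{[k]}+g_{[k]}-(\epsilon/J)Y_k^2\in\mathcal T.
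\]
If $J=1$, then $[S_k,S_{k+2}]=c\,y_{k+1}$ and (H1) follows. From now on let $J\ge2$.

\paragraph{A bracket on linear forms.}
If $m=\sum m_jy_j\in\mathcal V$, then $[L,m]$ yields $D_m=q\sum m_j\partial_{y_j}+\sum m_jg_j\in\mathcal T$. The linear forms in $y$ that belong to $\mathcal V$ are thus closed under the antisymmetric bilinear bracket $\{m,\tilde m\}=[D_m,D_{\tilde m}]/q$. On coordinates it equals $\{y_i,y_j\}=\partial_{y_i}g_j-\partial_{y_j}g_i$, so that
\begin{equation}
\{y_j,y_{j+1}\}=2y_{j+2}-y_{j-1},\qquad\{y_j,y_{j+2}\}=y_{j+1}.
\label{eq:bracket}
\end{equation}
It vanishes for sites at cyclic distance three or more.

\paragraph{Two forms at a block boundary.}
The blocks $I_0$ and $I_1$ meet between sites $0$ and $1$. We have $\partial_{[0]}g_{[1]}=y_2$ and $\partial_{[1]}g_{[0]}=y_{-1}-y_0-y_1-y_2$. Therefore
\[
\ell=[S_0,S_1]/c=2y_2+y_1+y_0-y_{-1}\in\mathcal V.
\]
The coefficients of $\ell$ sum to zero over $I_0$, so the term $Y_0^2$ does not contribute to $[S_0,D_\ell]$. We find
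\begin{align*}
[S_0,D_\ell]&=c\,\partial_{[0]}(2g_2+g_1+g_0-g_{-1})-q\,(2\partial_{y_2}+\partial_{y_1}+\partial_{y_0}-\partial_{y_{-1}})g_{[0]}\\
&=c\,(y_2+2y_1)+q\,(y_2+4y_1)+\text{a combination of }y_{-3},\dots,y_0.
\end{align*}
The form $m^{(1)}=2[S_0,D_\ell]-(c+q)\ell$ is thus supported in $[-3,1]$, and its coefficient at site $1$ is $3c+7q>0$. Set $m^{(2)}=\ell$.

\paragraph{Isolating single sites.}
Let $n$ be the smallest multiple of $J$ with $n\ge6$. Then $n\le3J$, so $KJ\ge2n+4$. The two ends of the window $[1-n,n+2]$ are at least three sites apart around the ring, and no bracket within the window wraps around.

Define $m^{(r+1)}=\{m^{(r-1)},m^{(r)}\}$ for $2\le r\le n-4$. By Eq.~\eqref{eq:bracket} and induction, $m^{(r)}$ is supported in $[-r-2,r]$ and has a nonzero coefficient at site $r$. Indeed, the coefficient of $m^{(r+1)}$ at site $r+1$ is $2m^{(r-1)}_{r-1}m^{(r)}_r$.

The translate $\ell_n$ of $\ell$ by $n$ sites also lies in $\mathcal V$, and its leftmost site is $n-1$. In each of the following brackets only one pair of sites is within distance two. Up to nonzero factors,
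\[
\{m^{(n-3)},\ell_n\}=y_{n-2},\qquad\{m^{(n-4)},y_{n-2}\}=y_{n-3},\qquad\{m^{(n-5)},y_{n-3}\}=y_{n-4}.
\]
So $\mathcal V$ contains three consecutive coordinates. The first identity in Eq.~\eqref{eq:bracket} then gives all the others, which proves (H1).

\subsection{Energy is the only quadratic invariant}

Suppose that the quadratic drift conserves $x\cdot M_1x+2x\cdot M_2y+y\cdot My$. We separate the resulting cubic identity by its degree in $x$.

The terms without $x$ give $\sum_j(My)_jg_j=0$. If $l-j\notin\{-1,0,3,4\}$ modulo $KJ$, the coefficient of $y_ly_{j+1}y_{j+2}$ in this sum is $-M_{jl}$, so $M_{jl}=0$. Since $M$ is symmetric and $KJ\ge9$, this makes $M$ diagonal. The coefficient of $y_jy_{j+1}y_{j+2}$ is then $M_{j+1,j+1}-M_{jj}$, so $M$ is a multiple of the identity. After subtracting a multiple of the energy, we may assume $M=0$.

Let $m$ be row $k$ of $M_2$. The terms linear in $x$ give
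\[
(J/\epsilon)\sum_jm_jg_j=(m\cdot y)\,Y_k.
\]
Comparing the coefficients of $y_{j+1}y_{j+2}$, we obtain
\[
-(J/\epsilon)\,m_j=m_{j+1}\mathbf 1_{\{j+2\in I_k\}}+m_{j+2}\mathbf 1_{\{j+1\in I_k\}}.
\]
Away from $I_k$ this gives two consecutive zero entries of $m$, and the same relation propagates them around the ring. Hence $M_2=0$.

The terms quadratic in $x$ now reduce to $\sum_k(M_1x)_k\,x_kY_k=0$, so $M_1=0$. This proves (H2).

\begin{thebibliography}{99}

\bibitem{MGY} A.~J. Majda, B.~Gershgorin and Y.~Yuan. Low-frequency climate response and fluctuation--dissipation theorems: theory and practice. \emph{J. Atmos. Sci.} 67, 1186--1201, 2010.

\bibitem{Giorgini} L.~T. Giorgini, F.~Falasca and A.~N. Souza. Predicting forced responses of probability distributions via the fluctuation-dissipation theorem and generative modeling. arXiv:2504.13333, 2025.

\bibitem{Baldovin} M.~Baldovin, F.~Cecconi and A.~Vulpiani. Understanding causation via correlations and linear response theory. arXiv:2010.01522, 2020.

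\bibitem{Falasca1} F.~Falasca. The central role of scientific goals in modeling complex multiscale systems in nature. arXiv:2611.40120, version of November 2026.

\bibitem{Lucente} D.~Lucente, A.~Baldassarri, A.~Puglisi, A.~Vulpiani and M.~Viale. Inference in non-equilibrium systems from incomplete information: the case of linear systems and its pitfalls. arXiv:2205.08961, 2022.

\bibitem{Falasca2} F.~Falasca. Building effective descriptions of multiscale systems: scientific goals and limits of inference. arXiv:2611.40120, version of December 2026.

\bibitem{Browning} A.~P. Browning, M.~J. Chappell, H.~Rahkooy, T.~E. Loman and R.~E. Baker. Exact identifiability analysis for a class of partially observed near-linear stochastic differential equation models. arXiv:2503.19241, 2025.

\bibitem{Sussmann} H.~J. Sussmann. Existence and uniqueness of minimal realizations of nonlinear systems. \emph{Math. Systems Theory} 10, 263--284, 1977.

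\bibitem{MajdaHarlim} A.~J. Majda and J.~Harlim. Physics constrained nonlinear regression models for time series. \emph{Nonlinearity} 26, 201--217, 2013.

\bibitem{FalascaZanna} F.~Falasca and L.~Zanna. Discrete-time reduced-order modeling of multiscale turbulent systems: physics constraints and response validation. arXiv:2602.13847, 2026.

\bibitem{MajdaBook} A.~J. Majda. \emph{Introduction to Turbulent Dynamical Systems in Complex Systems}. Springer, 2016.

\bibitem{Lorenz96} E.~N. Lorenz. Predictability: a problem partly solved. In \emph{Proc. Seminar on Predictability}, ECMWF, 1996.

\bibitem{HazewinkelMarcus} M.~Hazewinkel and S.~I. Marcus. On Lie algebras and finite dimensional filtering. \emph{Stochastics} 7, 29--62, 1982.

\bibitem{LindquistPicci} A.~Lindquist and G.~Picci. \emph{Linear Stochastic Systems}. Springer, 2015.

\bibitem{RogersPitman} L.~C.~G. Rogers and J.~W. Pitman. Markov functions. \emph{Ann. Probab.} 9, 573--582, 1981.

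\bibitem{BRS} V.~I. Bogachev, M.~R\"ockner and S.~V. Shaposhnikov. Estimates of densities of stationary distributions and transition probabilities of diffusion processes. \emph{Theory Probab. Appl.} 52, 209--236, 2008.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}, 2nd edition. Springer, 1983.

\end{thebibliography}
\end{document}
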